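\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\uf}{\underline{f}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\title{Triality for quadratic pairs by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, that triality permutes
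the three algebras with quadratic pair in a trialitarian triple. The
isomorphism $\C(B)\simeq C\times A$ is written down over the base field in
terms of a given isomorphism $\C(A)\simeq B\times C$. One of its components
comes from a transpose for the reduced trace forms, and the other from a
sandwich product.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry of order three of the Dynkin diagram $D_4$ has a concrete
consequence for central simple algebras of degree $8$. Let $A$, $B$ and $C$ be
three such algebras over a field $F$, each carrying a quadratic pair, and
suppose that the Clifford algebra of $A$, with its canonical quadratic pair,
decomposes as
\[
\C(A)\simeq B\times C.
\]
One then calls $(A,B,C)$ a trialitarian triple. The triality theorem says that
the trialitarian automorphisms of $\PGO_8^+$ act on such triples by cyclic
permutations. In particular,
\begin{equation}\label{eq:tri}\tag{$\star$}
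\C(B)\simeq C\times A\qquad\text{and}\qquad \C(C)\simeq A\times B.
\end{equation}

In characteristic different from $2$, this is \cite[(42.3)]{KMRT}. Dolphin and
Qu\'eguiner-Mathieu defined the canonical quadratic pair on a Clifford algebra
and proved the theorem over every field \cite[Thm.~4.11]{DQ}. Both proofs first
establish the principle of triality for similitudes of a Cayley algebra, and
then pass to triples by Galois cohomology. Ruether \cite{R} works over a
scheme, with Chevalley generators in place of the Cayley algebra. The work
closest to ours is that of Barry and Tignol \cite{BT}, who construct without
cohomology a shift operator $\partial$ on triples. They show that split triples
come from compositions of quadratic spaces. For general triples they use
extended Clifford groups, the Lie algebras of the groups of projective
similitudes, and a theorem relating homomorphisms of these Lie algebras to
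homomorphisms defined on Clifford algebras.

The purpose of this note is to obtain \eqref{eq:tri} from linear algebra alone.
The canonical map $A\to\C(A)\simeq B\times C$ gives a linear map $A\to B$. We
show that the map $B\to A$ needed for \eqref{eq:tri} is its transpose for the
reduced trace forms. The reason is that transposition turns the identity
defining the canonical semi-trace into a Clifford relation. The remaining map
$B\to C$ is induced by the operator $u\mapsto\sum e_r u e_r^*$ on $\C(A)$, where
$(e_r)$ and $(e_r^*)$ are dual bases of the quadratic space underlying $A$ over
a splitting field. Both maps are defined over $F$, so that it suffices to check
their properties over an algebraic closure. This proof of \eqref{eq:tri} uses
no group, Lie algebra, composition algebra or cocycle, and has no case
distinction on the characteristic. The trialitarian action on $\PGO_8^+$ is
then a consequence. A Cayley algebra and cocycles appear only at that last
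step, because the statement refers to them.

Several ingredients come from earlier work. Expressing triality by a trilinear
form, or by a commutative product on the sum of three quadratic spaces, goes
back to Cartan and Chevalley \cite[Ch.~IV]{Ch}. The shift of a composition
appears in \cite[(35.18)]{KMRT}. Proposition~\ref{prop:split} below is a version
of the description of split triples in \cite{BT}, from which we also take the
notation $\partial$. Lemma~\ref{lem:sand} is an instance of the method of
\cite[\S9]{KMRT} for permuting tensor factors rationally. What we have not
found in the literature is the pair of formulas of Theorem~\ref{thm:shift}, and
the proof they provide.

Section~\ref{sec:prelim} lists the standard facts we use and introduces the
sandwich product. Section~\ref{sec:can} deals with the canonical quadratic pair
and the split case. The triality theorem is proved in Section~\ref{sec:tri}, as
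Theorems~\ref{thm:shift} and~\ref{thm:action}. No result of \cite{DQ},
\cite{BT} or \cite{R} is assumed.

\section{Preliminaries}\label{sec:prelim}

The field $F$ is arbitrary. All central simple algebras with quadratic pair
have degree $8$, and all quadratic spaces are nonsingular of dimension $8$. We
often write $A$ for $(A,\sigma,f)$, and $A_i$ for $(A_i,\sigma_i,f_i)$.

\subsection{Quadratic pairs and Clifford algebras}

A quadratic pair on $A$ consists of an involution $\sigma$, orthogonal if
$\operatorname{char}F\neq2$ and symplectic otherwise, and a semi-trace $f$. The
latter is a linear form on $\Sym(A,\sigma)$ such that
$f(a+\sigma(a))=\Trd(a)$ for all $a\in A$.

Let $(V,q)$ be a quadratic space with polar form $b$. We identify $V\otimes V$
with $\End V$ by $(x\otimes x')(v)=x\,b(x',v)$. Thus
\begin{equation}\label{eq:trace}
\Trd\bigl(m\,(x\otimes x')\bigr)=b(m(x),x')\qquad\text{for }m\in\End V.
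\end{equation}
The adjoint algebra with quadratic pair $\Ad_q=(\End V,\sigma,f)$ is given by
$\sigma(x\otimes x')=x'\otimes x$ and $f(x\otimes x)=q(x)$. The elements
$x\otimes x$ span the space of symmetric elements. Every quadratic pair on
$\End V$ is adjoint to a form $q$, unique up to a scalar
\cite[(5.11)]{KMRT}.

We use the following facts from \cite[\S8]{KMRT}. The Clifford algebra $\C(q)$
is central simple of degree $16$, and its even part $\C_0(q)$ has dimension
$128$. The Clifford algebra $\C(A)$ of $(A,\sigma,f)$ is generated by the image
of a linear map $c\colon A\to\C(A)$, and it has an involution $\us$ with
$\us\circ c=c\circ\sigma$. These data commute with scalar extension, and an
isomorphism $\phi$ of algebras with quadratic pair induces an isomorphism
$\C(\phi)$ with $\C(\phi)\circ c=c\circ\phi$. We have $\C(\Ad_q)=\C_0(q)$, with
$c(x\otimes x')=xx'$, and $\us$ is the restriction of the involution of $\C(q)$
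that fixes $V$. The centre $Z$ of $\C(A)$ is a quadratic \'etale $F$-algebra.
In degree $8$, the involution $\us$ is $Z$-linear, and it is orthogonal if
$\operatorname{char}F\neq2$ and symplectic otherwise. The reduced trace of
$\C(A)$ is taken with values in $Z$.

\subsection{A sandwich product}

Let $K$ be an algebraic closure of $F$, and write $A_K=\Ad_q$. Define a
bilinear map $\diamond\colon A_K\times\C(A)_K\to\C(A)_K$ by
\[
(x\otimes x')\diamond u=x\,u\,x'\qquad\text{for }x,x'\in V,\ u\in\C_0(q).
\]

\begin{lem}\label{lem:sand}
We have $A\diamond\C(A)\subset\C(A)$. The resulting product depends only on
$(A,\sigma,f)$, and is compatible with isomorphisms and scalar extension.
\end{lem}

\begin{proof}
Let $(g_r)$ and $(g_r^*)$ be dual $F$-bases of $A$ for the form
$(a,a')\mapsto\Trd(aa')$. We claim that for $a,a'\in A_K$ and $u\in\C(A)_K$,
\[
a\diamond1=c(a),\qquad
a\diamond\bigl(c(a')u\bigr)=\sum_r c\bigl(a\,g_r\,\sigma(a')\bigr)\,
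(g_r^*\diamond u).
\]
The first equation is clear. For the second, we may take $a=x\otimes x'$ and
$a'=y\otimes y'$. Then
$a\,g_r\,\sigma(a')=\Trd\bigl(g_r(y'\otimes x')\bigr)\,x\otimes y$, so the sum
equals $xy\,\bigl((y'\otimes x')\diamond u\bigr)=xyy'ux'$, as required. These
equations compute $a\diamond\bigl(c(a_1)\cdots c(a_n)\bigr)$, by induction on
$n$, in terms of $(A,\sigma,f)$ alone. Since $c(A)$ generates $\C(A)$, the
lemma follows.
\end{proof}

\section{The canonical quadratic pair}\label{sec:can}

\subsection{The canonical semi-trace}

We recall the definition from \cite[Def.~3.3]{DQ}, in the form best suited to
transposition. The proof below condenses that of \cite[Lem.~3.2]{DQ}.

\begin{lem}\label{lem:can}
There is a unique semi-trace $\uf\colon\Sym(\C(A),\us)\to Z$ such that
\[
\Trd\bigl(c(a)s\bigr)=\Trd(a)\,\uf(s)\qquad
\text{for all }a\in A,\ s\in\Sym(\C(A),\us).
\]
\end{lem}

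\begin{proof}
To get a unique map $\uf$ with this property, we have to show that the left
side vanishes when $\Trd(a)=0$. We may assume $A=\Ad_q$. Since matrices of
trace zero are sums of rank one matrices of trace zero, we may also assume
$a=x\otimes x'$ with $b(x,x')=0$. The orthogonal of $\{x,x'\}$ has dimension at
least $6>4$, so it contains vectors $e,e'$ with $b(e,e')=1$. For $u=xx'ee'$ we
get
\[
u-\us(u)=xx'(ee'+e'e)=c(a).
\]
As $\Trd(\us(u)s)=\Trd(su)$, this gives $\Trd(c(a)s)=0$. Finally, the identity
$xx'+x'x=b(x,x')$ shows that $c(a)+\us(c(a))=\Trd(a)$ for every $a\in A$. Taking
$a$ of reduced trace $1$, we get $\uf(w+\us(w))=\Trd(w)$ for all $w\in\C(A)$.
\end{proof}

The pair $(\us,\uf)$ is the \emph{canonical quadratic pair} on $\C(A)$. By its
definition, it is preserved by the isomorphisms $\C(\phi)$.

Let $\alpha\colon\C(A_1)\to A_2\times A_3$ be an isomorphism of algebras, and
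write $\alpha\circ c=(c_{12},c_{13})$. Then $\alpha$ preserves the quadratic
pairs if and only if, for $j=2,3$,
\begin{align}
c_{1j}\circ\sigma_1&=\sigma_j\circ c_{1j},\label{eq:inv}\\
\Trd\bigl(c_{1j}(a)s\bigr)&=\Trd(a)\,f_j(s)\qquad
\text{for all }a\in A_1,\ s\in\Sym(A_j,\sigma_j).\label{eq:semi}
\end{align}
These conditions may be checked after a scalar extension.

\subsection{The split case}\label{sec:split}

Let $(V_i,q_i)$, for $i=1,2,3$, be quadratic spaces with polar forms $b_i$, and
let $T$ be a trilinear form on $V_1\times V_2\times V_3$. In what follows,
$(i,j,k)$ is any permutation of $(1,2,3)$. For $x_i\in V_i$ and $x_j\in V_j$,
define $x_i\cdot x_j=x_j\cdot x_i\in V_k$ by
\[
b_k(x_i\cdot x_j,\,x_k)=T(x_1,x_2,x_3)\qquad\text{for all }x_k\in V_k.
\]
Multiplication by $x\in V_i$ is an endomorphism $L_x$ of $V_j\oplus V_k$. It
exchanges the two summands and is self-adjoint for $b_j\perp b_k$. We consider
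the six relations
\begin{equation}\tag{$R_{ij}$}
b_k(x\cdot y,\,x\cdot y')=q_i(x)\,b_j(y,y')\qquad
\text{for all }x\in V_i,\ y,y'\in V_j,
\end{equation}
and call $T$ a \emph{triality form} if they all hold. By self-adjointness,
$(R_{ij})$ says that $L_x^2=q_i(x)$ on $V_j$.

Define linear maps $c_{ij}\colon\End V_i\to\End V_j$ by
$c_{ij}(x\otimes x')=L_xL_{x'}|_{V_j}$. By \eqref{eq:trace}, for $x,x'\in V_i$
and $y,y'\in V_j$ we have
\begin{equation}\label{eq:key}
\Trd\bigl(c_{ij}(x\otimes x')\,(y\otimes y')\bigr)
=b_k(x'\cdot y,\,x\cdot y').
\end{equation}
The whole proof rests on this formula.

\begin{lem}\label{lem:key}
For every trilinear form $T$, the following hold.
\begin{enumerate}
\item The maps $c_{ij}$ and $c_{ji}$ are transposes of each other for the
trace forms.
\item The map $c_{ij}\colon\Ad_{q_i}\to\Ad_{q_j}$ satisfies the semi-trace
condition \eqref{eq:semi} if and only if $(R_{ji})$ holds.
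\item Over an infinite field, $(R_{ij})$ implies $(R_{ik})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The right side of \eqref{eq:key} is unchanged when $(x,x')$ and $(y,y')$
are exchanged.

(2) It suffices to test \eqref{eq:semi} on $a=x\otimes x'$ and $s=y\otimes y$.
By \eqref{eq:key} it then reads $b_k(x'\cdot y,\,x\cdot y)=b_i(x,x')\,q_j(y)$,
which is $(R_{ji})$.

(3) If $q_i(x)\neq0$, then $q_i(x)^{-1}L_x\colon V_k\to V_j$ is a left inverse
of $L_x\colon V_j\to V_k$. Since $\dim V_j=\dim V_k$, it is also a right
inverse. So $L_x^2=q_i(x)$ on $V_k$ for all anisotropic $x$, hence for all $x$
by Zariski density.
\end{proof}

\begin{prop}\label{prop:split}
\begin{enumerate}
\item If $T$ is a triality form, then for every permutation $(i,j,k)$ there is
an isomorphism of algebras with quadratic pair
\[
\alpha_{ijk}\colon\C(\Ad_{q_i})\to\Ad_{q_j}\times\Ad_{q_k}
\quad\text{with}\quad\alpha_{ijk}\circ c=(c_{ij},c_{ik}).
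\]
\item Over an algebraically closed field, every isomorphism of algebras with
quadratic pair $\alpha\colon\C(\Ad_{q_1})\to\Ad_{q_2}\times\Ad_{q_3}$ is equal
to $\alpha_{123}$ for some triality form, once $q_2$ and $q_3$ are suitably
scaled.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By $(R_{ij})$ and $(R_{ik})$, the map $x\mapsto L_x$ extends to a
homomorphism $\C(q_i)\to\End(V_j\oplus V_k)$, which is injective because
$\C(q_i)$ is simple. It sends $\C_0(q_i)$ into $\End V_j\times\End V_k$, hence
onto it by dimension count. Condition \eqref{eq:inv} holds because each $L_x$ is
self-adjoint, and \eqref{eq:semi} holds by Lemma~\ref{lem:key}(2).

(2) Write $\C(q_1)=\End S$ with $\dim S=16$, and put
$\varepsilon_2=\alpha^{-1}(1,0)$ and $\varepsilon_3=\alpha^{-1}(0,1)$.
Conjugation by an anisotropic $x\in V_1$ permutes these two central idempotents
of $\C_0(q_1)$. It cannot fix them, since $x$ and $\C_0(q_1)$ generate the
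central algebra $\C(q_1)$. By linearity, every $x\in V_1$ therefore maps
$\varepsilon_2S$ to $\varepsilon_3S$ and $\varepsilon_3S$ to $\varepsilon_2S$.
Since anisotropic vectors are invertible, $\varepsilon_jS$ is a module of
dimension $8$ over $\End V_j$. We may thus identify $S$ with $V_2\oplus V_3$,
with $\C_0(q_1)$ acting through $\alpha$.

The involution of $\End S$ that fixes $V_1$ is adjoint to a nondegenerate
bilinear form $h$ on $S$. It restricts to $\sigma_2\times\sigma_3$ on
$\End V_2\times\End V_3$. Hence $V_2$ and $V_3$ are orthogonal for $h$, and
$h|_{V_j}$ is a nonzero multiple of $b_j$. Scale $q_2$ and $q_3$ so that
$h=b_2\perp b_3$, and set
\[
T(x,y,z)=h(xy,z)=h(y,xz)\qquad\text{for }x\in V_1,\ y\in V_2,\ z\in V_3.
\]
Then $L_x$ is the action of $x\in V_1$ on $S$, so
$\alpha\circ c=(c_{12},c_{13})$. The equation $x^2=q_1(x)$ gives $(R_{12})$ and
$(R_{13})$. Since $\alpha$ preserves the semi-traces, Lemma~\ref{lem:key}(2)
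gives $(R_{21})$ and $(R_{31})$. Lemma~\ref{lem:key}(3) then gives $(R_{23})$
and $(R_{32})$.
\end{proof}

\section{Triality}\label{sec:tri}

\subsection{Trialitarian triples and their shift}

\begin{defi}\label{def:triple}
A \emph{trialitarian triple} $\T=(A_1,A_2,A_3,\alpha)$ consists of three
algebras with quadratic pair and an isomorphism of algebras with quadratic pair
$\alpha\colon\C(A_1)\to A_2\times A_3$. An isomorphism $\T\to\T'$ is a triple
of isomorphisms of algebras with quadratic pair $\phi_i\colon A_i\to A_i'$ such
that $\alpha'\circ\C(\phi_1)=(\phi_2\times\phi_3)\circ\alpha$.
\end{defi}

In \cite{DQ}, the map $\alpha$ is only required to exist. The isomorphism
classes are the same, see Remark~\ref{rem:alpha}. We can now state the main
result.

\begin{thm}\label{thm:shift}
Let $\T=(A_1,A_2,A_3,\alpha)$ be a trialitarian triple over $F$, and write
$\alpha\circ c=(c_{12},c_{13})$. There are linear maps $c_{21}\colon A_2\to A_1$
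and $c_{23}\colon A_2\to A_3$ determined by
\begin{align}
\Trd\bigl(c_{21}(a_2)\,a_1\bigr)&=\Trd\bigl(a_2\,c_{12}(a_1)\bigr),
\label{eq:c21}\\
\bigl(0,c_{23}(a_2)\bigr)&=\alpha\bigl(1\diamond\alpha^{-1}(a_2,0)\bigr)
\label{eq:c23}
\end{align}
for $a_1\in A_1$ and $a_2\in A_2$, and an isomorphism of algebras with
quadratic pair
\[
\beta\colon\C(A_2)\to A_3\times A_1
\quad\text{with}\quad\beta\circ c=(c_{23},c_{21}).
\]
The operator $\partial\colon\T\mapsto(A_2,A_3,A_1,\beta)$ commutes with scalar
extension and satisfies $\partial^3=\id$. If $(\phi_1,\phi_2,\phi_3)$ is an
isomorphism $\T\to\T'$, then $(\phi_2,\phi_3,\phi_1)$ is an isomorphism
$\partial\T\to\partial\T'$.
\end{thm}

\begin{proof}
Let $K$ be an algebraic closure of $F$. By Proposition~\ref{prop:split}(2), we
may write $(A_i)_K=\Ad_{q_i}$ and $\alpha_K=\alpha_{123}$ for a triality form
$T$. We first check that the maps $c_{21}$ and $c_{23}$ attached to $T$ in
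\S\ref{sec:split} satisfy \eqref{eq:c21} and \eqref{eq:c23} over $K$.

Equation \eqref{eq:c21} is Lemma~\ref{lem:key}(1). For \eqref{eq:c23}, let
$(e_r)$ and $(e_r^*)$ be dual bases of $V_1$, so that
$1=\sum e_r\otimes e_r^*$, and take $a_2=y\otimes y'$. The right side of
\eqref{eq:c23} is the endomorphism
$\sum_r L_{e_r}\circ(y\otimes y',0)\circ L_{e_r^*}$ of $V_2\oplus V_3$. It
vanishes on $V_2$, and sends $z\in V_3$ to
\[
\sum_r (e_r\cdot y)\,b_2(y',e_r^*\cdot z)
=\sum_r (e_r\cdot y)\,b_1(e_r^*,y'\cdot z)
=y\cdot(y'\cdot z)=c_{23}(y\otimes y')(z).
\]

By nondegeneracy of the trace form and Lemma~\ref{lem:sand}, the two equations
show that $c_{21}(A_2)\subset A_1$ and $c_{23}(A_2)\subset A_3$. As $c(A_2)$
generates $\C(A_2)$, the isomorphism $\alpha_{231}$ of
Proposition~\ref{prop:split}(1) restricts to a homomorphism
$\beta\colon\C(A_2)\to A_3\times A_1$. Since $\beta_K=\alpha_{231}$, it is an
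isomorphism of algebras with quadratic pair.

The compatibility of $\partial$ with isomorphisms and scalar extension is read
off from \eqref{eq:c21}, \eqref{eq:c23} and Lemma~\ref{lem:sand}. Finally, we
have shown that whenever $\T_K$ comes from a triality form $T$, the triple
$(\partial\T)_K$ comes from the triality form $(y,z,x)\mapsto T(x,y,z)$. Hence
$\partial^3=\id$.
\end{proof}

The triples $\partial\T$ and $\partial^2\T$ provide the two isomorphisms
\eqref{eq:tri}.

\subsection{The action of $\mathfrak{A}_3$ on $\PGO_8^+$ and on triples}

It remains to identify $\partial$ with the operator induced by the trialitarian
automorphism of $\PGO_8^+$, whose definition we now recall. Let $(\co,\star,n)$
be the split para-Cayley algebra over $F$. Its norm $n$ is hyperbolic, and by
\cite[\S34.A]{KMRT} we have
\[
b_n(x\star y,z)=b_n(x,y\star z),\qquad
x\star(y\star x)=n(x)y=(x\star y)\star x.
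\]
By the first identity, $T_0(x,y,z)=b_n(y\star x,z)$ is invariant under cyclic
permutations, and for $x$ in the first copy of $\co$ we have
$L_x(y,z)=(x\star z,\,y\star x)$. The second gives $(R_{12})$ and $(R_{13})$,
hence all six relations by cyclic symmetry. So $T_0$ is a triality form. With
$\Psi=\alpha_{123}$, it defines a triple
\[
\T_0=(\Ad_n,\Ad_n,\Ad_n,\Psi)\qquad\text{such that}\qquad\partial\T_0=\T_0.
\]

The group $\PGO_8^+(F)$ consists of the automorphisms $\phi$ of $\Ad_n$ for
which $\C(\phi)$ is the identity on the centre. For such $\phi$, define
automorphisms $\theta^\pm(\phi)$ of $\Ad_n$ by
\begin{equation}\label{eq:theta}
\Psi\circ\C(\phi)\circ\Psi^{-1}=\theta^+(\phi)\times\theta^-(\phi).
\end{equation}
The same definition applies over any extension of $F$. These are the maps of
\cite[\S4.1]{DQ}. There they are written $\Int(t)\mapsto\Int(t^\pm)$, for
similitudes whose multipliers satisfy $\mu(t)\mu(t^+)\mu(t^-)=1$ and such that
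\[
t^+(x\star y)=\mu(t^+)\,t(x)\star t^-(y),\qquad
t^-(x\star y)=\mu(t^-)\,t^+(x)\star t(y).
\]
Indeed, these relations show that $t^+\oplus t^-$ conjugates $L_xL_{x'}$ into
$\mu(t)^{-1}L_{t(x)}L_{t(x')}$, which is \eqref{eq:theta} for $\phi=\Int(t)$.

\begin{thm}\label{thm:action}
The maps $\theta^+$ and $\theta^-$ define an action of the alternating group
$\mathfrak{A}_3$ on $\PGO_8^+$. The set $H^1(F,\PGO_8^+)$ classifies
trialitarian triples, and the induced action on it is given by
\[
\theta^+(A_1,A_2,A_3)=(A_2,A_3,A_1),\qquad
\theta^-(A_1,A_2,A_3)=(A_3,A_1,A_2).
\]
More precisely, $\theta^+$ acts as $\partial$ and $\theta^-$ acts as
$\partial^2$.
\end{thm}

\begin{proof}
By \eqref{eq:theta}, the maps $\theta^\pm$ are homomorphisms, and the
automorphisms of $\T_0$ are exactly the triples
$(\phi,\theta^+(\phi),\theta^-(\phi))$ with $\phi\in\PGO_8^+$. Since
$\partial\T_0=\T_0$, Theorem~\ref{thm:shift} shows that
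$(\theta^+(\phi),\theta^-(\phi),\phi)$ is again an automorphism of $\T_0$.
Hence $\theta^+(\phi)\in\PGO_8^+$, and $\theta^+\theta^+=\theta^-$ and
$\theta^-\theta^+=\id$. This is the first assertion.

Let $\T=(A_1,A_2,A_3,\alpha)$ be a triple. Over a separable closure $F_s$,
choose an isomorphism $\phi_1\colon\Ad_n\to A_1$. A reflection of $n$ exchanges
the two components of $\C_0(n)$. Composing $\phi_1$ with the automorphism it
induces if necessary, we may assume that $\alpha\circ\C(\phi_1)\circ\Psi^{-1}$
has the form $\phi_2\times\phi_3$. Then $(\phi_1,\phi_2,\phi_3)$ is an
isomorphism $\T_0\to\T$ over $F_s$. Thus triples are the twisted forms of
$\T_0$, and by Galois descent they are classified by $H^1(F,\PGO_8^+)$. The
class of $\T$ is that of the cocycle
\[
\gamma\mapsto\phi_1^{-1}\circ{}^\gamma\phi_1,\qquad\gamma\in\Gal(F_s/F).
\]
By Theorem~\ref{thm:shift}, $(\phi_2,\phi_3,\phi_1)$ is an isomorphism
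$\T_0\to\partial\T$ over $F_s$, so the cocycle of $\partial\T$ is
$\gamma\mapsto\phi_2^{-1}\circ{}^\gamma\phi_2$. The three maps
$\phi_i^{-1}\circ{}^\gamma\phi_i$ form an automorphism of $\T_0$, whence
\[
\phi_2^{-1}\circ{}^\gamma\phi_2
=\theta^+\bigl(\phi_1^{-1}\circ{}^\gamma\phi_1\bigr).
\]
So $\theta^+$ acts as $\partial$, and $\theta^-=(\theta^+)^2$ acts as
$\partial^2$.
\end{proof}

\begin{remark}\label{rem:alpha}
The isomorphism class of $(A_1,A_2,A_3,\alpha)$ does not depend on $\alpha$,
which justifies the notation in Theorem~\ref{thm:action}. We repeat the
argument of \cite[\S4.2]{DQ}. Let $\alpha'$ be another choice. If
$\alpha'\circ\alpha^{-1}$ has the form $\phi_2\times\phi_3$, then
$(\id,\phi_2,\phi_3)$ is an isomorphism between the two triples. Otherwise
$\alpha'\circ\alpha^{-1}$ exchanges the factors, so $A_2\simeq A_3$. The
relation $[A_1]=[A_2]+[A_3]$ in the Brauer group \cite[(9.14)]{KMRT} then gives
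$[A_1]=2[A_2]=0$. So $A_1$ is split, and a reflection induces an automorphism
$\phi_1$ of $A_1$ for which $\alpha'\circ\C(\phi_1)\circ\alpha^{-1}$ has the
form $\phi_2\times\phi_3$. Again the two triples are isomorphic.
\end{remark}

\begin{thebibliography}{KMRT}

\bibitem[BT]{BT}
D.~Barry and J.-P.~Tignol, \emph{Trialitarian triples},
Doc. Math. \textbf{28} (2023), 939--1026.

\bibitem[Ch]{Ch}
C.~Chevalley, \emph{The algebraic theory of spinors},
Columbia University Press, New York, 1954.

\bibitem[DQ]{DQ}
A.~Dolphin and A.~Qu\'eguiner-Mathieu, \emph{The canonical quadratic pair on a
Clifford algebra and triality}, Israel J. Math. \textbf{242} (2021), 171--213;
arXiv:1905.12526.

\bibitem[KMRT]{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol,
\emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ., vol.~44,
American Mathematical Society, Providence, RI, 1998.

\bibitem[R]{R}
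C.~Ruether, \emph{Triality over schemes}, preprint (2024), arXiv:2404.18554.

\end{thebibliography}

\end{document}
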